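\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand\cE{{\mathcal E}}
\newcommand\cF{{\mathcal F}}
\newcommand\cH{{\mathcal H}}
\newcommand\cK{{\mathcal K}}
\newcommand\cL{{\mathcal L}}
\newcommand\cS{{\mathcal S}}
\newcommand\cY{{\mathcal Y}}
\newcommand\bR{{\mathbb R}}
\newcommand\bE{{\mathbb E}}
\newcommand\bP{{\mathbb P}}
\newcommand\ve{{\varepsilon}}
\newcommand\fr{{\mathfrak r}}
\newcommand\fh{{\mathfrak h}}
\newcommand\bt{{\boldsymbol\tau}}
\newcommand\jp[1]{\langle #1\rangle}
\newcommand\av[1]{[\![\,#1\,]\!]}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[An anharmonic chain in a temperature gradient]
{Hydrodynamic limit, first law and optimal rate for an anharmonic chain in a temperature gradient}
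\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a chain of $n$ oscillators pulled by a time-dependent force, each oscillator being coupled to a Langevin thermostat whose temperature varies along the chain. We obtain the non-linear diffusion equation for the stretch from arbitrary initial configurations with energy of order $n$, for every superlinear potential with $|V''|\le C(1+V)$. For potentials with regular tails, including all confining polynomials, local equilibrium holds at each positive time and extends to the energy. This gives the first law for transformations between non-equilibrium stationary states. Around smooth solutions we also obtain the optimal rate $n^{-1/2}$ and identify the Gaussian fluctuations.
\end{abstract}
\maketitle

\section{Introduction}

A chain of oscillators in contact with Langevin thermostats is a microscopic model for isothermal transformations. One end is fixed and the other is pulled by a tension. When the tension changes, the stretch relaxes on the diffusive time scale. For a uniform temperature, Olla \cite{O} derived the corresponding non-linear diffusion equation by the relative entropy method of Yau \cite{Y}. Damped particles in the continuum had been studied in \cite{OV}.

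When the temperature depends on the site, the stationary states carry a heat current and are not explicit. Letizia and Olla \cite{LO} proved the hydrodynamic limit in this situation, by combining entropic hypocoercivity with the method of \cite{GPV}. The quasi-static regime is treated in \cite{DO}. The theorem of \cite{LO} requires a bounded $V''$, which excludes the Fermi--Pasta--Ulam potentials. It also requires an initial density with entropy of order $n$ and a bound on a Fisher information, and it gives no rate. Three questions are left open there: the convergence of the energy, on which the first law depends; the non-equilibrium fluctuations; and a conjecture that the quasi-potential is the local free energy.

In this article the hydrodynamic limit is proved for all superlinear potentials with $|V''|\le C(1+V)$, and the only bound required of the initial state is on its energy. Under a further condition on the tails of $V$, which does not involve convexity, we prove that the energy converges at every positive time. An example shows that this can fail under the hypotheses of \cite{LO} alone. Under the same condition we expand the empirical stretch around a smooth solution, with a term of order $n^{-1/2}$ driven by Gaussian noise and a remainder of order $n^{-2/3}$. The expansion shows that the conjecture on the quasi-potential is false already for the harmonic chain.

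The closest results of this type concern other dynamics. Non-equilibrium fluctuations were obtained by Chang and Yau \cite{CY} for the reversible over-damped model, by Jara and Menezes \cite{JM} for weakly asymmetric exclusion, and by Xu \cite{X} for a chain with vanishing anharmonicity in the hyperbolic scaling. Equilibrium fluctuations of damped particles are in \cite{OT}. For the over-damped model, rates are given in \cite{GOVW,DMOW}. The emergence of local Gibbs states at fixed times is studied in \cite{K,F}.

Our main tool is a virial identity. It converts information on the velocities into an approximate integration by parts in the positions, and it replaces hypocoercivity and the block estimates. Several other ingredients are adapted from known ideas. The Feynman--Kac bound is a non-stationary version of the one in \cite[Appendix 1]{KL}. The entropy of a deterministic initial state is regularized by a short-time Gaussian approximation in the spirit of \cite{FP}, together with the Wasserstein continuity of the entropy of \cite{PW}. The rate starts from an $H^{-1}$ estimate, as in \cite{FS,GOVW}. For non-convex $V$ its coercivity comes from the positivity of the Stein kernel \cite{S}, which we use as a random mass term in a discrete resolvent.

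We do not know whether superlinearity alone is sufficient for the hydrodynamic limit. We prove no large deviation principle, and stationary fluctuations are considered only for the harmonic chain.

Section \ref{s:model} contains the statements and Section \ref{s:thermo} their thermodynamic consequences. The basic estimates are in Section \ref{s:bounds}. The three theorems are proved in Sections \ref{s:limit}, \ref{s:loc} and \ref{s:fluct}. Two appendices deal with the macroscopic equation and the Stein equation.

\section{The dynamics and the results}\label{s:model}

The particles have positions $q_i$ and velocities $p_i$, $1\le i\le n$. We set $q_0=0$, $r_i=q_i-q_{i-1}$ and $\eta=(r,p)$. The energy is
\[
\cH=\sum_{i=1}^n\cE_i,\qquad \cE_i=\frac{p_i^2}2+V(r_i).
\]
The potential is smooth and, after adding a constant, $V\ge1$. Throughout the article we assume
\begin{equation}\tag{A}\label{A}
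\lim_{|r|\to\infty}\frac{V(r)}{|r|}=\infty,\qquad |V''|\le CV .
\end{equation}
Then $|V'|\le\sqrt C\,V$, since otherwise $w=V'/V$, which satisfies $w'\le C-w^2$, would blow up at a finite point. For some results we also require
\begin{equation}\tag{B}\label{B}
V(r)+r^2|V''(r)|\le C\,rV'(r)\qquad\text{for all large }|r| .
\end{equation}
Condition \eqref{A} covers all potentials of \cite{LO} and allows exponential growth. Both conditions hold for polynomials of even degree with positive leading coefficient, for $\jp r^\alpha$ with $\alpha>1$, and for $r^2+a\cos r$ with any $a$. Here $\jp r=(1+r^2)^{1/2}$.

On $\bR^n$ let $(\nabla g)_i=g_i-g_{i-1}$ with $g_0=0$. Its transpose is $(\nabla^*g)_i=g_i-g_{i+1}$ with $g_{n+1}=0$. We write $|\cdot|$ for the Euclidean and Hilbert--Schmidt norms, $|\cdot|_1$ for the $\ell^1$ norm, and $V'$ for the vector $(V'(r_i))_i$. Products of vectors without a dot are taken componentwise.

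Fix $\gamma>0$, a smooth tension $\bar\tau(t)$ and a smooth profile $\beta=1/T>0$ on $[0,1]$. Put $T_i=1/\beta_i=T(i/n)$. The dynamics of \cite{LO}, in macroscopic time, is
\begin{equation}\label{sde}
dq=n^2p\,dt,\qquad
dp=-n^2\big[\nabla^*(V'-\bar\tau(t))+\gamma p\big]dt+n\sqrt{2\gamma T}\,dw ,
\end{equation}
where the $w_i$ are independent Brownian motions. We denote its generator by $\cL$. There is no explosion, since
\begin{equation}\label{dH}
d\cH=n^2\Big[\bar\tau p_n+\gamma\sum_i(T_i-p_i^2)\Big]dt+n\sum_i\sqrt{2\gamma T_i}\,p_i\,dw_i .
\end{equation}

\subsection{Gibbs measures}
Let $\lambda_{\tau,\beta}(dr)=Z_{\tau,\beta}^{-1}e^{-\beta(V(r)-\tau r)}dr$ be the equilibrium law of a spring, and let $\fr(\tau,\beta)$ be its mean. The map $\fr(\cdot,\beta)$ is an increasing diffeomorphism of $\bR$. Its inverse is $\bt(\cdot,\beta)=\partial_r\cF(\cdot,\beta)$, where
\[
\cF(r,\beta)=\sup_\tau\{\tau r-\beta^{-1}\log Z_{\tau,\beta}\}
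\]
is convex and superlinear in $r$. Restricting the integral $Z_{\tau,\beta}$ to $[r-\frac12,r+\frac12]$ and using Jensen's inequality gives $\cF\le CV$.

For a tension profile $\theta$ with $\theta_i=\theta(i/n)$, the local Gibbs measure $\pi_\theta$ has density proportional to $\exp\{-\sum_i\beta_i(\cE_i-\theta_ir_i)\}$. For a local function $\phi$, we write $\phi_i$ for its shift by $i$ and $\hat\phi(\tau,\beta)$ for its Gibbs expectation at constant parameters.

\subsection{The hydrodynamic limit}
The macroscopic equation is
\begin{equation}\label{pde}
\gamma\,\partial_tr=\partial_x^2\sigma,\quad \sigma=\bt(r,\beta(x)),\qquad
\partial_x\sigma(0,t)=0,\quad\sigma(1,t)=\bar\tau(t),
\end{equation}
with $r(\cdot,0)=r_0$. Put $Q(x,t)=\int_0^xr(y,t)dy$. We call $r$ a weak solution on $[0,t_*]$ if $\sup_t\int\cF(r,\beta)dx<\infty$, $\sigma\in L^2(0,t_*;H^1)$, $\sigma(1,t)=\bar\tau(t)$ for almost every $t$, and
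\begin{equation}\label{weak}
\gamma\big(Q(\cdot,t)-Q(\cdot,0)\big)=\int_0^t\partial_x\sigma(\cdot,s)\,ds\qquad\text{for all }t\le t_*.
\end{equation}
Such a solution belongs to the uniqueness class of \cite{LO}.

The initial state may be random or deterministic. We assume only that, for some $r_0\in L^1$ and every $G\in C([0,1])$,
\begin{equation}\label{init}
\frac{\cH(0)}n\ \text{ is tight},\qquad
\frac1n\sum_iG(i/n)r_i(0)\longrightarrow\int_0^1Gr_0\,dx\quad\text{in probability}.
\end{equation}

\begin{thm}\label{t1}
Assume \eqref{A} and \eqref{init}, and let $t_*>0$. Then \eqref{pde} has a unique weak solution, the sequence $\sup_{t\le t_*}\cH(t)/n$ is tight, and for every $G\in C([0,1])$
\[
\sup_{t\le t_*}\Big|\frac1n\sum_iG(i/n)r_i(t)-\int_0^1G(x)r(x,t)\,dx\Big|\longrightarrow0\quad\text{in probability}.
\]
\end{thm}

Under the hypotheses of \cite{LO}, the entropy bound of that paper gives $\bE\cH(t)\le Cn$. The averages are then uniformly integrable, and the convergence in mean stated there follows.

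\begin{thm}\label{t2}
Assume also \eqref{B}. Let $\phi$ be a continuous function of the variables in a finite set $\Lambda$ of sites, with $|\phi|\le C\sum_{i\in\Lambda}\cE_i$. For every $t>0$ and $G\in C([0,1])$,
\[
\frac1n\sum_iG(i/n)\,\phi_i(\eta(t))\longrightarrow\int_0^1G(x)\,\hat\phi\big(\sigma(x,t),\beta(x)\big)\,dx\quad\text{in probability}.
\]
The sum runs over the shifts that fit in the chain.
\end{thm}

\subsection{The rate and the fluctuations}
Suppose that $r$ is smooth on $[0,1]\times[0,t]$. This holds, for example, if $r_0=\fr(\bar\tau(0),\beta)$ and $\bar\tau$ is constant near $0$. For $G\in C_c^\infty(0,1)$ let $(G_s)_{s\le t}$ solve
\begin{equation}\label{back}
\gamma\,\partial_sG_s+\partial_r\bt\big(r(x,s),\beta(x)\big)\,G_s''=0,\qquad G_s'(0)=G_s(1)=0,\qquad G_t=G .
\end{equation}
The compatibility conditions of all orders hold, so the solution is smooth on $[0,1]\times[0,t]$; see \cite[Chapter IV]{LSU}. Define
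\[
\cY^n_t(G)=\frac1{\sqrt n}\sum_iG(i/n)\big(r_i(t)-r(i/n,t)\big).
\]

\begin{thm}\label{t3}
Assume \eqref{A}, \eqref{B} and \eqref{init}. Suppose that $r$ is smooth and that
\begin{equation}\label{init2}
\frac1{n^2}\sum_i\big(q_i(0)-nQ(i/n,0)\big)^2\quad\text{is tight}.
\end{equation}
Then for $G\in C_c^\infty(0,1)$
\begin{equation}\label{clt}
\cY_t^n(G)=\cY^n_0(G_0)-\sum_i\sqrt{\frac{2T_i}{\gamma n}}\int_0^tG_s'(i/n)\,dw_i(s)+n^{-1/6}\mathcal R_n ,
\end{equation}
where the sequence $\mathcal R_n$ is tight.
\end{thm}

Condition \eqref{init2} holds for the local Gibbs state and for the deterministic choice $r_i(0)=r_0(i/n)$. By summation by parts it makes $\cY_0^n(G_0)$ tight. The stochastic integral in \eqref{clt} is Gaussian and independent of the initial state, and its variance tends to
\[
\frac2\gamma\int_0^t\!\!\int_0^1T(x)G_s'(x)^2\,dx\,ds .
\]
This is positive when $G\ne0$ and $t>0$, so the error in the hydrodynamic limit has exact order $n^{-1/2}$. If $\cY_0^n$ converges in law, the finite-dimensional distributions of $\cY^n$ converge to those of the generalized Ornstein--Uhlenbeck process
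\[
\partial_t\cY=\gamma^{-1}\partial_x^2(\partial_r\bt\,\cY)+\partial_x\big(\sqrt{2T/\gamma}\,\dot W\big),
\]
with boundary conditions dual to those of \eqref{back}.

\section{Non-equilibrium thermodynamics}\label{s:thermo}

\subsection{Stationary states and the first law}
Assume \eqref{B} and let $\bar\tau\equiv\tau$. The function $\Phi=\frac12|p+\gamma q|^2+\frac12|p|^2+2\sum_i(V(r_i)-\tau r_i)$ has compact sublevel sets, and
\[
\frac{\cL\Phi}{\gamma n^2}=\sum_i\big[2T_i-p_i^2-r_i(V'(r_i)-\tau)\big]\le Cn-c\cH .
\]
Hence stationary probability measures exist, and each satisfies $\bE\cH\le Cn$.

For a time-dependent tension, let $W_n(t)=n^{-1}\int_0^t\bar\tau\,dq_n$ be the work and $n^{-1}(\cH(t)-\cH(0))-W_n(t)$ the heat. Let $u=\hat\cE$ be the equilibrium energy per site and $L(t)=Q(1,t)$ the length.

\begin{cor}\label{first}
Assume \eqref{A} and \eqref{B}, and start from any stationary state with tension $\tau_0$. Then \eqref{init} holds with $r_0=\fr(\tau_0,\beta)$. For every $t\ge0$, in probability,
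\[
\frac{\cH(t)}n\to U(t):=\int_0^1u(\sigma(x,t),\beta(x))\,dx,\qquad W_n(t)\to W(t):=\int_0^t\bar\tau\,dL .
\]
In particular the heat converges to $U(t)-U(0)-W(t)$.
\end{cor}

This is the limit left open in \cite[Section 3.1]{LO}.

\begin{proof}
First keep the tension equal to $\tau_0$. Any sequence of configurations with $\cH\le Kn$ has a subsequence satisfying \eqref{init}, with $\int\cF(r_0,\beta)\le CK$. By Lemma \ref{l:pde}(b), there is $s\le t$ with $\|\sigma(s)-\tau_0\|_\infty^2\le C_K/t$. By Lemma \ref{l:pde}(a), $Q(t)$ therefore approaches the stationary profile as $t\to\infty$, uniformly over these data. Theorem \ref{t1}, stationarity and the bound $\bE\cH\le Cn$ now give \eqref{init}. Theorem \ref{t2} and stationarity give the limit of $\cH(0)/n$.

For a varying tension, apply Theorem \ref{t2} to the energy. For the work, integrate by parts in time and apply Theorem \ref{t1} with $G=1$.
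\end{proof}

\subsection{Trapped energy}
Condition \eqref{B} cannot be dropped from Theorem \ref{t2}, even under all the hypotheses of \cite{LO}. Take $\bar\tau=0$ and
\[
V(r)=\jp r^{4/3}+\jp r^2\sin^2(\log\jp r),
\]
so that $V''$ is bounded and $V'^2\le CV$. Let $\jp{a_j}=e^{j\pi}$ and $n=\lfloor e^{4j\pi/3}\rfloor$. Start from $\pi_0$, with the law of $r_1$ replaced by a Gaussian of mean $a_j$ and variance $1$. The relative entropy is $O(n)$ and the Fisher information is polynomial in $n$.

The barriers at $\jp r=e^{j\pi\pm\pi/2}$ have height of order $n^{3/2}$. By the energy bound in Theorem \ref{t1}, with probability tending to one they are not crossed before time $t$. Between them $V\ge cn$. So the convergence of the energy fails for a test function $G\ge0$ with $G(0)=1$ and small integral.

\subsection{The quasi-potential is not the local free energy}
Long-range effects in harmonic chains with local thermostats were studied in \cite{Fa}. Here they rule out the conjecture made in the introduction of \cite{LO}.

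\begin{cor}
Let $V=1+r^2/2$ and $\bar\tau\equiv\tau$, and suppose that $T$ is not constant. Then the stationary empirical stretch does not satisfy a large deviation principle, in the weak topology and at speed $n$, with the local Gibbs rate function $\frac12\int\beta(r-\tau)^2dx$.
\end{cor}

\begin{proof}
The stationary state is Gaussian with $\bE r_i=\tau$. Its covariance is monotone in the $T_i$, so $\Cov(r)\le\max T$ and \eqref{init2} holds. Let $v_n(G)$ be the stationary variance of $\cY^n(G)$. By \eqref{clt}, $v_n(G)-v_n(G_0)\to\frac2\gamma\int_0^t\int T(G_s')^2$.

If the principle held, contraction would give $v_n(G)\to\int TG^2$ for every continuous $G$. On the other hand, \eqref{back} gives
\[
\int TG^2-\int TG_0^2=\frac2\gamma\int_0^t\!\!\int T(G_s')^2+\frac1\gamma\int_0^t\!\!\int T'\,(G_s^2)' .
\]
Thus $\int T'\,((P_tG)^2)'dx=0$ for all $t\ge0$ and $G\in C_c^\infty(0,1)$, where $P_t$ is the heat semigroup of \eqref{back}. At $t=0$ this forces $T''=0$. For $t>0$ it then reads $T'\,(P_tG)(0)^2=0$, so $T'=0$.
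\end{proof}

\section{Entropy and virial bounds}\label{s:bounds}

\subsection{Regularization of the entropy}
Let $S(\mu)=-\int\mu\log\mu$ be the differential entropy and $H(\cdot|\cdot)$ the relative entropy. Let $Z\in\bR^{2n}$ have independent coordinates with density $1/(\pi\cosh z)$ in the variables $(r,p)$, and let $\kappa_a$ be the law of $aZ$.

\begin{lem}\label{l:smooth}
Suppose that $\cH(0)\le Kn$ and that $\Omega=\{\sup_{t\le t_1}\cH(t)\le Kn\}$ has probability at least $\frac12$. Let $\mu$ be a finite convex combination of the laws of $\eta(t)$ given $\Omega$, with $n^{-2}\le t\le t_1$. Then
\[
S(\mu*\kappa_a)-S(\mu)\le n\,\omega_K(a)+2,\qquad 0<a\le1,
\]
where $\omega_K$ is bounded, does not depend on $n$ or $t_1$, and $\omega_K(0+)=0$.
\end{lem}

\begin{proof}
For independent vectors $U,W$ let $J(U;W)=S(U+W)-S(U)$ be the mutual information between $W$ and $U+W$. It is convex in the law of $U$, and it decreases when independent noise is added to $U$. For Gaussian $U$ it is at most $\frac12\log\det(1+\Cov(U)^{-1}\Cov(W))$.

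Switch off the force $-\nabla^*(V'-\bar\tau)$ when $\cH$ first exceeds $Kn$, and let $U$ be the resulting state at time $t$. The force now always has $\ell^1$ norm at most $CKn$. We use the coordinates $(q,p)$; the change of variables has determinant one.

For $\ve\le1$ put $s=\ve^{7/4}$ and condition on the past up to time $t-sn^{-2}$. Then $U$ is a constant plus $\Gamma+\Delta$. The vector $\Gamma$ is Gaussian and independent of that past, with independent sites and covariance at least $c\operatorname{diag}(s^3,s)$ at each site. The contribution $\Delta$ of the force satisfies
\[
\|\Delta\|_\ve:=\ve^{-3}|\Delta_q|_1+\ve^{-1}|\Delta_p|_1\le CKn(\ve^{-3}s^2+\ve^{-1}s)\le CKn\,\ve^{1/2}.
\]
Let $N_\ve$ have independent Laplace coordinates, of scale $\ve^3$ in $q$ and $\ve$ in $p$. After convolution with $N_\ve$, the logarithm of any density is $1$-Lipschitz for $\|\cdot\|_\ve$. Positivity of relative entropy then gives
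\[
|S(U_1+N_\ve)-S(U_2+N_\ve)|\le\bE\|U_1-U_2\|_\ve .
\]
So, if $N$ is $N_\ve$ plus any independent noise, we can condition on the past and remove $\Delta$:
\begin{equation}\label{onestep}
J(U+N;W)\le CKn\,\ve^{1/2}+\tfrac12\log\det\big(1+\Cov(\Gamma)^{-1}\Cov(W)\big).
\end{equation}

Let $\ve_j=2^{-j}\ve$ and $N^j=\sum_{i\ge j}N_{\ve_i}$, with independent summands. Apply \eqref{onestep} at scale $\ve_{j+1}$, with $N=N^{j+1}$ and $W=N_{\ve_j}$. This gives $S(U+N^j)-S(U+N^{j+1})\le C_Kn\,\ve_j^{1/4}$. We sum over $j$ and use the upper semicontinuity of $S$ under convergence in $L^2$, to get $S(U+N^0)-S(U)\le C_Kn\,\ve^{1/4}$.

The $j$-th eigenvalue of $\nabla^*\nabla$ is $4\sin^2\frac{(2j-1)\pi}{4n+2}\ge cj^2/n^2$. One more use of \eqref{onestep}, with $N=N^0$, gives
\[
J(U;aZ)\le C_Kn\,\ve^{1/4}+\sum_{j=1}^n\log\Big(1+\frac{C_\ve a^2n^2}{j^2}\Big)\le n\big(C_K\ve^{1/4}+C'_\ve a\big).
\]
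Finally, revealing $1_\Omega$ increases a mutual information by at most $\log2$, and $U=\eta(t)$ on $\Omega$. Under the law conditioned on $\Omega$ we therefore have $J(\eta(t);aZ)\le2J(U;aZ)+2\log2$. Optimize in $\ve$ and use convexity.
\end{proof}

We now reduce the class of initial laws. By tightness, we may condition on $\cH(0)\le K_0n$, and for Theorem \ref{t3} also on the quantity in \eqref{init2} being at most $K_0$. By \eqref{dH}, for a suitable $K_1$ the event $\{\sup_{t\le n^{-2}}\cH\le K_1n\}$ has probability tending to one. On this event $|q(t)-q(0)|\le C\sqrt n$ for $t\le n^{-2}$. So this time interval does not affect \eqref{init} or \eqref{init2}, and it contributes $O(n^{-1/2})$ in probability to \eqref{clt}.

Let $\mu_0$ be the law of $\eta(n^{-2})$ conditioned on this event. Lemma \ref{l:smooth} with $a=1$ gives $S(\mu_0)\ge S(\kappa_1)-Cn\ge-Cn$. We restart the process from $\mu_0$, and to lighten the notation we keep calling the initial time $0$. Thus from now on
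\begin{equation}\label{red}
\cH(0)\le K_1n,\qquad H(\mu_0|\pi_{\bar\tau(0)})\le Cn .
\end{equation}

\subsection{The velocities}
Fix $K>K_1$ and set
\[
\cK=\{\cH\le Kn\},\qquad\zeta=t_*\wedge\inf\{t:\cH(t)>Kn\}.
\]
Constants denoted by $C$ do not depend on $K$. Those implied by $\lesssim$ and $O(\cdot)$ may depend on $K$. None depends on $n$, which is taken large. For functions of $(t,\eta)$ put
\[
\av{f}=\bE\sup_{t\le\zeta}\Big|\int_0^tf\,ds\Big|,\qquad
\|F\|_2^2=\bE\int_0^\zeta|F|^2ds,\qquad
\|F\|_\infty=\sup_{[0,t_*]\times\cK}|F| .
\]
For vector fields $F(t,\eta)$ and $X(t,r)$ with values in $\bR^n$, and for $\theta\in\bR^n$, define
\[
\delta^pF=\sum_i(p_iF_i-T_i\partial_{p_i}F_i),\qquad
\delta_\theta X=\sum_i\big((V'(r_i)-\theta_i)X_i-T_i\partial_iX_i\big),
\]
where $\partial_i=\partial_{r_i}$. The letter $D$ denotes the gradient or the Jacobian matrix.

\begin{lem}\label{l:fk}
Let $\theta(x,t)$ be smooth with $\theta(1,t)=\bar\tau(t)$. There are constants $C_*$ and $C_\theta$ such that, with $\Lambda_\theta=C_\theta(|V'|^2+\cH)$, for every smooth $F$, every $\psi\ge0$ and $s\le t\le t_*$, the function
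\[
f_s(\eta)=\bE_{s,\eta}\Big[\psi(\eta(t))\exp\int_s^t\big(\delta^pF-C_*n^{-2}|F|^2-\Lambda_\theta\big)\Big]
\]
satisfies $\|f_s\|_{L^2(\pi_{\theta(s)})}\le\|\psi\|_{L^2(\pi_{\theta(t)})}$.
\end{lem}

\begin{proof}
Write the force as $-T\nabla^*(\beta(V'-\theta))+b$. Then $b_n=0$, and for $i<n$
\[
b_i=(1-T_i\beta_{i+1})(V'(r_{i+1})-\theta_{i+1})+\theta_{i+1}-\theta_i .
\]
In particular $n^2|b|^2\le C(|V'|^2+n)$. The Liouville operator built with the first part of the force is antisymmetric in $L^2(\pi_\theta)$. Hence
\begin{align*}
\int f(\cL+\delta^pF)f\,d\pi_\theta
&=\int\sum_i\big[(n^2b_i+2T_iF_i)f\partial_{p_i}f-\gamma n^2T_i(\partial_{p_i}f)^2\big]d\pi_\theta\\
&\le C_*\int\big(n^2|b|^2+n^{-2}|F|^2\big)f^2\,d\pi_\theta .
\end{align*}
Also $|\partial_s\log\pi_{\theta(s)}|\le C\sum_i\jp{r_i}$. We may replace $\Lambda_\theta$ by the smaller quantity $C_*n^2|b|^2+C\sum_i\jp{r_i}$. The backward equation for $f_s$ then gives $\frac d{ds}\int f_s^2\,d\pi_{\theta(s)}\ge0$.

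To justify this computation, note that by monotone convergence and density it suffices to treat the process killed outside a ball, with $\psi\in C_c^\infty$. Modify $V$ and $F$ outside the ball so that $V$ is quadratic and $F=0$ near infinity, keep the normalizing constants of $\pi_\theta$, and drop the killing. Then $f_s$ is bounded and its derivatives grow polynomially.
\end{proof}

Set
\[
\fh=n+\|V'\|_2^2,\qquad\vartheta=\sqrt\fh/n .
\]
Since $|V'|\le|V'|_1\lesssim n$ on $\cK$, we have $n^{-1/2}\le\vartheta\lesssim1$.

\begin{lem}\label{l:vel}
For $t\le t_*$,
\begin{equation}\label{energy}
\bE\sup_{s\le t\wedge\zeta}\cH(s)\le Cn+C\,\bE\int_0^{t\wedge\zeta}(|V'|^2+\cH)\,ds .
\end{equation}
If $F,F^1,\dots,F^J$ are smooth and their images under $\delta^p$ are bounded on $[0,t_*]\times\cK$ by a fixed power of $n$, then
\begin{gather}
\bE\max_{j\le J}\sup_{t\le\zeta}\int_0^t\big(\delta^pF^j-C_*n^{-2}|F^j|^2\big)ds\lesssim\fh+\log J,\label{max}\\
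\av{\delta^pF}\lesssim\vartheta\,(1+\|F\|_2).\label{vel}
\end{gather}
\end{lem}

\begin{proof}
Take $\theta=\bar\tau(t)$, and let $\bE_\pi$ refer to the initial law $\pi_{\bar\tau(0)}$. By \eqref{red} and the entropy inequality, $\bE\,\Xi\le Cn+\log\bE_\pi e^\Xi$ for every path functional $\Xi\ge0$.

Lemma \ref{l:fk}, with $F=0$ and $\psi=e^{c\cH}$ for small $c>0$, gives
\[
\bE_\pi\exp\Big(c\cH(s)-\int_0^s\Lambda_\theta\Big)\le e^{Cn}.
\]
Take for $\Xi$ the positive part of the maximum of these exponents over a grid of mesh $n^{-4}$. This proves \eqref{energy} on the grid. By \eqref{dH} and Burkholder's inequality for fourth moments, the largest oscillation of $\cH$ over a grid step before $\zeta$ has expectation $O(\sqrt n)$.

Next let $\Xi^j_t=\int_0^t(\delta^pF^j-C_*n^{-2}|F^j|^2-\Lambda_\theta)$. Lemma \ref{l:fk} gives $\bE_\pi e^{\Xi_t^j}\le1$. Before $\zeta$ the integrand is at most $e^n$, so
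\[
\sup_{t\le\zeta}e^{\Xi^j_t}\le1+e^n\int_0^{t_*}e^{\Xi^j_s}ds .
\]
The entropy inequality now gives \eqref{max}. For \eqref{vel}, apply \eqref{max} to the two fields $\pm n\sqrt\fh\,F/(1+\|F\|_2)$.
\end{proof}

\subsection{The positions}

\begin{prop}[Virial bound]\label{p:vir}
Let $g(t,r)$ be a smooth vector field, with $\|g\|_\infty$ and $\|Dg\|_\infty$ bounded by a fixed power of $n$. Let $\theta(t)\in\bR^n$ satisfy $|\nabla^*(\theta-\bar\tau)|\lesssim n^{-1/2}$. Then
\[
\av{\delta_\theta(\nabla g)}\lesssim\vartheta\big(1+\|g\|_2+\|Dg\|_2\big)+\vartheta^2\|Dg\|_\infty+n^{-3/2}\big(\|g\|_\infty+\|\partial_tg\|_\infty\big).
\]
\end{prop}

\begin{proof}
Replacing $\theta$ by $\bar\tau$ costs $O(n^{-1/2}\|g\|_2)$. Let $M=(Dg)\nabla$. We have $p\cdot Mp=\delta^p(Mp)+\sum_iT_iM_{ii}$, and
\[
\sum_iT_iM_{ii}=\sum_iT_i\partial_i(\nabla g)_i+\sum_{i\ge2}(T_i-T_{i-1})\partial_ig_{i-1}.
\]
The last sum is $O(n^{-1/2}|Dg|)$. It\^o's formula gives
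\begin{align*}
n^{-2}d(p\cdot g)={}&\big[-\delta_{\bar\tau}(\nabla g)+\delta^p(Mp-\gamma g)+O(n^{-1/2}|Dg|)+n^{-2}p\cdot\partial_tg\big]dt\\
&+n^{-1}\sum_i\sqrt{2\gamma T_i}\,g_i\,dw_i .
\end{align*}
We use $|p|\lesssim\sqrt n$, Doob's inequality and \eqref{vel}. It remains to estimate $\|Mp\|_2$. Since $|Mp|^2\le\delta^p(M^*Mp)+C|M|^2$, a second use of \eqref{vel} gives
\[
\|Mp\|_2^2\lesssim\|Dg\|_2^2+\vartheta\big(1+\|Dg\|_\infty\|Mp\|_2\big).
\]
Therefore $\|Mp\|_2\lesssim1+\|Dg\|_2+\vartheta\|Dg\|_\infty$, and the claim follows.
\end{proof}

Divide the chain into $m$ blocks $\{i:(b-1)/m<i/n\le b/m\}$, and let $\Pi=\Pi_m$ be the operator that averages over each block. Call a sequence of smooth fields $X(t,r)$ \emph{moderate} if
\begin{equation}\label{mod}
\sum_j\big(|X_j|+|\partial_tX_j|+|DX_j|\big)\lesssim n\qquad\text{on }[0,t_*]\times\cK .
\end{equation}

\begin{prop}\label{p:block}
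We have $\|V'\|_2^2\lesssim n$, and hence $\vartheta\lesssim n^{-1/2}$. For moderate $X$,
\begin{equation}\label{block}
\av{\delta_{\Pi V'}X}\lesssim n\,m^{-1/2}+\sqrt{nm}.
\end{equation}
The constant does not depend on $m$, and it depends on $X$ only through \eqref{mod}.
\end{prop}

\begin{proof}
Let $g=\nabla^{-1}(X-\Pi X)$. The block sums of $X-\Pi X$ vanish, so $|g_i|$ is at most twice the sum of the $|X_j|$ over the block of $i$. The same holds for the derivatives. Thus $|g|+|\partial_tg|+|Dg|\lesssim n^{3/2}m^{-1/2}$. Moreover,
\[
|\delta_{\bar\tau}(\nabla g)-\delta_{\Pi V'}X|=\Big|\sum_iT_i\partial_i(\Pi X)_i\Big|\lesssim\sqrt{m/n}\,\sum_j|DX_j|\lesssim\sqrt{nm}.
\]
Proposition \ref{p:vir} and $\vartheta\lesssim1$ give $\av{\delta_{\Pi V'}X}\lesssim\sqrt{n\fh/m}+\sqrt{nm}$.

By \eqref{A}, the field $X=V'$ is moderate, and
\begin{equation}\label{force}
\delta_{\Pi V'}V'=|V'|^2-|\Pi V'|^2-\sum_iT_iV''(r_i).
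\end{equation}
For $m=1$ the last two terms are $O(n)$ on $\cK$. Hence $\fh\lesssim n+\sqrt{n\fh}$, which gives $\fh\lesssim n$.
\end{proof}

\section{Characterization of the limit points}\label{s:limit}

We prove Theorem \ref{t1}. We first identify the limit up to time $\zeta$, and then remove the stopping. Let $\rho_b$ and $\sigma_b$ be the averages of $r_i$ and $V'(r_i)$ over block $b$.

\begin{lem}\label{l:repl}
We have
\[
\lim_{m\to\infty}\limsup_{n\to\infty}\bE\int_0^\zeta\frac1m\sum_{b=1}^m\big(|\sigma_b-\bt(\rho_b,\beta(b/m))|\wedge1\big)\,dt=0 .
\]
\end{lem}

\begin{proof}
For $f\in C_c^\infty(\bR)$ let $\Delta_b$ be the average of $(V'(r_j)-\sigma_b)f(r_j)-T_jf'(r_j)$ over block $b$. On that block put $X_j=f(r_j)\tanh\Delta_b$. For $j$ in the block,
\[
|\partial_j\Delta_b|\le C_f\,\frac mn\big(1+|\sigma_b|+|V''(r_j)|\big).
\]
So $X$ is moderate uniformly in $m$, and $\delta_{\Pi V'}X=\sum_b|b|\,\Delta_b\tanh\Delta_b+O(m)$, where $|b|$ is the size of the block. By \eqref{block},
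\begin{equation}\label{Delta}
\limsup_{n\to\infty}\bE\int_0^\zeta\frac1m\sum_b\Delta_b\tanh\Delta_b\,dt\lesssim m^{-1/2}.
\end{equation}

Suppose that the lemma fails. Choose $m\to\infty$ and $n=n(m)$ along which it fails, with $n(m)$ so large that the expectation in \eqref{Delta} tends to zero for a countable dense family of functions $f$. Let $\lambda_b$ be the empirical law of the $r_j$ in block $b$. Consider the distribution of $(b/m,\sigma_b,\lambda_b)$ under $1_{t<\zeta}\,d\bP\,dt$, with $b$ uniform.

We have $m^{-1}\sum_b\lambda_b(V)\lesssim1$ and $|\sigma_b|\le C\lambda_b(V)$. Since $V$ is superlinear, these distributions are tight when $\lambda_b$ is given the Wasserstein-$1$ topology. Any limit is carried by triples $(x,s,\lambda)$ such that
\[
\lambda\big((V'-s)f-T(x)f'\big)=0\qquad\text{for all }f\in C_c^\infty(\bR).
\]
This equation forces $\lambda=\lambda_{s,\beta(x)}$. The mean $\rho$ of $\lambda$ thus satisfies $s=\bt(\rho,\beta(x))$, a contradiction.
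\end{proof}

\emph{Compactness.} Define
\[
r^n(x,t)=r_{\lceil nx\rceil}(t\wedge\zeta),\qquad Q^n=\int_0^xr^n,\qquad\sigma^n=V'(r^n)1_{t<\zeta}.
\]
By \eqref{sde}, $d(p+\gamma q)=-n^2\nabla^*(V'-\bar\tau)dt+n\sqrt{2\gamma T}dw$. For smooth $\varphi$ with $\varphi(0)=0$ this gives, uniformly in $t$ and in probability,
\begin{equation}\label{bal}
\gamma\int_0^1\varphi\,\big(Q^n(t)-Q^n(0)\big)dx=-\int_0^{t\wedge\zeta}\!\!\int_0^1\varphi'\,(\sigma^n-\bar\tau)\,dx\,ds+o(1).
\end{equation}
The bound $\int V(r^n)dx\le K$ makes $Q^n$ equicontinuous in $x$ and makes the integral on the right Lipschitz in $t$. Hence $Q^n$ is tight in $C([0,1]\times[0,t_*])$. By Proposition \ref{p:block}, $\bE\|\sigma^n\|_{L^2}^2\lesssim1$.

Pass to a subsequence and use Skorokhod's representation, including $\|\sigma^n\|_{L^2}$ among the variables. Then, almost surely, the stopping times converge to some $\zeta_\infty$, $Q^n\to Q$ uniformly, and $\sigma^n\to\sigma$ weakly in $L^2$. By superlinearity $Q=\int_0^xr$ for a function $r$, and by convexity $\int\cF(r,\beta)dx\le CK$ at all times. Also $r(\cdot,0)=r_0$.

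\emph{Regularity.} Let $\varphi\in C_c^\infty((0,1)\times(0,t_*))$. Since $Q^n$ interpolates linearly the values $q_i/n$, we have $-\iint Q^n\partial_t\varphi=\int_0^\zeta\varphi^n\cdot p\,dt$. Here $\varphi^n_i$ is a local average of $\varphi$, and $|\varphi^n|^2\le n\int\varphi^2dx$. Apply \eqref{max} to finitely many fields $n\varphi^n$, divide by $n$, let $n\to\infty$, and then exhaust a countable dense family. We obtain
\[
\bE\sup_\varphi\Big\{-\iint Q\,\partial_t\varphi-C_*\iint\varphi^2\Big\}<\infty .
\]
Hence $\partial_tQ\in L^2$ almost surely. The limit of \eqref{bal} now says that $\gamma\partial_tQ=\partial_x\sigma$ and $\sigma(1,t)=\bar\tau(t)$ for almost every $t<\zeta_\infty$.

\emph{The constitutive relation.} We also write $\Pi_m$ for averaging over the intervals $((b-1)/m,b/m]$. On $r^n$ and $\sigma^n$ the two operations differ by endpoint terms, which vanish as $n\to\infty$. Let $\bt^B$ be $\bt$ truncated at the levels $\pm B$, with $B\ge1$. Since $|s-\bt^B|\le s^2/B+2B(|s-\bt|\wedge1)$, Lemma \ref{l:repl} gives
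\begin{equation}\label{rep2}
\lim_{B\to\infty}\limsup_{m\to\infty}\limsup_{n\to\infty}\bE\big\|\Pi_m\sigma^n-1_{t<\zeta}\,\bt^B(\Pi_mr^n,\beta)\big\|_{L^1}=0 .
\end{equation}
For fixed $m$, $\Pi_mr^n$ converges uniformly. Weak lower semicontinuity, followed by the limits in $m$ and $B$, shows that $\sigma=\bt(r,\beta)$ for $t<\zeta_\infty$. Thus $r$ is a weak solution on $[0,\zeta_\infty]$.

Consequently the second function in \eqref{rep2} converges to $\sigma$ in the iterated limit. Applying $\Pi_{m_0}$ and taking $m$ among the multiples of $m_0$, we find
\begin{equation}\label{strong}
\bE\|\Pi_{m_0}\sigma^n-\Pi_{m_0}\sigma\|_{L^1}\longrightarrow0\qquad\text{for every fixed }m_0 .
\end{equation}
These functions are bounded by $CKm_0$, so the convergence also holds in mean square.

\emph{Removal of the stopping.} Lemma \ref{l:pde}(b) gives $\|\sigma\|_{L^2}\le C$, with $C$ independent of $K$. By \eqref{strong}, $\|\Pi_mV'\|_2^2\le Cn$ for fixed $m$ and large $n$. Choose $m=m(K)$ so that the bound \eqref{block} for $X=V'$ is at most $n$ for large $n$. Then \eqref{force} gives
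\[
\bE\int_0^{t\wedge\zeta}|V'|^2ds\le Cn+C\,\bE\int_0^{t\wedge\zeta}\cH\,ds .
\]
By \eqref{energy} and Gronwall's lemma, $\bE\sup_{s\le\zeta}\cH(s)\le Cn$. The subsequence was extracted from an arbitrary one, so
\begin{equation}\label{exit}
\limsup_{n\to\infty}\bP(\zeta<t_*)\le C/K .
\end{equation}
For large $K$ we have $\zeta_\infty=t_*$ with positive probability, so a weak solution exists on $[0,t_*]$. By Lemma \ref{l:pde}(a), every limit point agrees with it up to $\zeta_\infty$. Letting $K\to\infty$ proves Theorem \ref{t1}. \qed

\medskip
From now on $r$ and $\sigma$ denote the deterministic solution. Since $\sigma\in L^2_tH^1_x$, we have $\Pi_m\sigma\to\sigma$ in $L^1_tL_x^\infty$. So \eqref{block} and \eqref{strong} give, with $\sigma_j=\sigma(j/n,t)$,
\begin{equation}\label{erg}
\av{\delta_\sigma X}=o(n)\qquad\text{for every moderate }X .
\end{equation}

\section{Local equilibrium at a fixed time}\label{s:loc}

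We prove Theorem \ref{t2}. The law averaged over a short window before $t$ will be shown to be close in entropy to a local Gibbs measure. Lemma \ref{l:fk} then carries this information to time $t$.

Take $t_*=t$ and $\Omega=\{\zeta=t\}$, with $K$ so large that $\bP(\Omega)\ge\frac12$. By Lemma \ref{l:pde}(c), on $[t/2,t]$ the tension $\sigma$ is continuous in $L^2$ and bounded by some $B\ge\sup|\bar\tau|$. Given $\ve>0$, choose a smooth $\theta(x)$ with
\[
|\theta|\le B,\qquad\theta(1)=\bar\tau(t),\qquad\|\theta-\sigma(t)\|_{L^2}\le\ve .
\]
Put $\pi=\pi_\theta$ and $I=[t-h,t]$. We write $\tilde o(n)$ for a quantity which, divided by $n$, vanishes as $n\to\infty$, then $h\to0$, then $\ve\to0$. Let $\alpha_R=\sup_{|r|\ge R}\jp r/V(r)$, which tends to $0$ as $R\to\infty$.

Let $\mu$ be the law of $\eta(s)$ given $\Omega$, averaged over $n^N$ equally spaced times $s\in I$. The functions integrated against $\mu$ in Steps 1 and 2 have gradients bounded polynomially in $n$ and $|\eta|$. For a large fixed $N$, their averages over the grid and over $I$ therefore differ by $O(1)$.

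\emph{Step 1: Lipschitz functions.} We claim that
\begin{equation}\label{lip}
|\mu(F)-\pi(F)|=\tilde o(n),
\end{equation}
uniformly over smooth $F$ with $|\partial F|\le1$ and $|D\partial F|\le1$ for each of the $2n$ partial derivatives $\partial$.

Order the variables as $r_1,\dots,r_n,p_1,\dots,p_n$, and let $F_j$ be the $\pi$-conditional expectation of $F$ given the first $j$ of them. The difference $F_j-F_{j-1}$ is centered and $1$-Lipschitz in the $j$-th variable. So is its derivative along any unit vector in the preceding variables. Solve the Stein equation in the $j$-th variable by Lemma \ref{l:stein}, which also applies to the Gaussian variables. This gives
\[
F-\pi(F)=\delta_\theta X+\delta^p\Psi,\qquad|X_j|+|DX_j|\lesssim\jp{r_j},\qquad|\Psi_j|\lesssim1 .
\]
By \eqref{vel}, $\av{\delta^p\Psi}\lesssim1$. The field $X$ is moderate, so \eqref{erg} applies to $\delta_\sigma X$. Finally, on $\cK$ and for $R\ge1$,
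\[
|\delta_\theta X-\delta_\sigma X|\lesssim R\sum_j|\sigma_j-\theta_j|+n\alpha_R .
\]
Average over $I$, take the iterated limit, and let $R\to\infty$. This proves \eqref{lip}.

\emph{Step 2: the energy.} Let $0\le\chi\le1$ be smooth, equal to $0$ on $[-1,1]$ and to $1$ outside $[-2,2]$. Apply \eqref{erg} to $X_j=r_j\chi(r_j/R)$. By \eqref{B} and $|\sigma|\le B$, for large $R$
\[
\limsup_{n\to\infty}\frac1n\,\mu\Big(\sum_jV(r_j)1_{|r_j|\ge2R}\Big)\lesssim\alpha_R ,
\]
uniformly in $h$. The truncated potential energy and the linear terms are covered by \eqref{lip}. The kinetic part is covered by \eqref{vel}, since $\sum_i\beta_i(p_i^2-T_i)=\delta^p(\beta p)$. Hence
\begin{equation}\label{logpi}
|\mu(\log\pi)-\pi(\log\pi)|=\tilde o(n).
\end{equation}

\emph{Step 3: the entropy.} For $0<a\le1$ let $F=-(\log(\mu*\kappa_a))*\kappa_a$. Each partial derivative of $\log(\mu*\kappa_a)$ is bounded by $1/a$. The functions $\partial\log\kappa_a$ are orthogonal in $L^2(\kappa_a)$ and have norm at most $1/a$. Bessel's inequality gives $|D\partial F|\le a^{-2}$, so \eqref{lip} applies to $a^2F$. Therefore
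\[
S(\pi)\le S(\pi*\kappa_a)\le\pi(F)\le\mu(F)+a^{-2}\tilde o(n)=S(\mu*\kappa_a)+a^{-2}\tilde o(n).
\]
We use Lemma \ref{l:smooth} and \eqref{logpi}, and let $a\to0$ last. The result is
\begin{equation}\label{relent}
H(\mu|\pi)=\tilde o(n).
\end{equation}

\emph{Step 4: propagation to time $t$.} Let $\mathcal B$ be the set of configurations for which the two sides in Theorem \ref{t2} differ by more than a given positive number. Under $\pi$ the $\phi_i$ have finite range of dependence and uniformly bounded exponential moments of small order. So for small $\ve$ and large $n$ we have $\pi(\mathcal B)\le e^{-cn}$, with $c>0$ independent of $\ve$.

Apply Lemma \ref{l:fk} with $F=0$, $\psi=1_{\mathcal B}$ and the profile $\theta(x)+\bar\tau(s)-\bar\tau(t)$. The set $\mathcal A_s=\cK\cap\{f_s\ge e^{-cn/4}\}$ has $\pi_{\theta(s)}$-measure at most $e^{-cn/2}$. On $\cK$ we have $|\log(\pi_{\theta(s)}/\pi)|\lesssim hn$ for $s\in I$. For small $h$, the union $\mathcal A$ of the $\mathcal A_s$ over the grid thus satisfies $\pi(\mathcal A)\le e^{-cn/3}$. By \eqref{relent} and the entropy inequality, $\mu(\mathcal A)$ vanishes in the iterated limit.

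The Markov property at each grid time gives, after averaging over the grid,
\[
\bP\big(\Omega,\ \eta(t)\in\mathcal B\big)\le\mu(\mathcal A)+\bP\Big(\Omega,\ \int_I\Lambda_\theta\,ds\ge\frac{cn}8\Big)+e^{-cn/8}.
\]
By \eqref{erg} with $X=V'$, we have $\limsup_nn^{-1}\bE[1_\Omega\int_I|V'|^2ds]\lesssim h$. So the middle term vanishes as $n\to\infty$ and $h\to0$, for fixed $\theta$. Let $\ve\to0$, and then $K\to\infty$ using \eqref{exit}. \qed

\section{Non-equilibrium fluctuations}\label{s:fluct}

We prove Theorem \ref{t3}, with $t_*=t$. By \eqref{exit} it suffices to work up to time $\zeta$ for fixed $K$. Set
\[
\theta_j=\sigma\big(\tfrac{j-1}n,\cdot\big),\qquad\rho_j=\fr(\theta_j,\beta_j),\qquad y=r-\rho,\qquad\xi=V'-\theta,\qquad\delta=\delta_\theta .
\]
Since $\theta_{n+1}=\bar\tau$, Proposition \ref{p:vir} applies to this $\theta$.

Call a smooth field $\varphi=(\varphi_j(t,r_j))_j$ \emph{admissible} if each $\varphi_j$ is centered under $\lambda_{\theta_j,\beta_j}$, with $|\varphi_j'|\lesssim1$ and $|\partial_t\varphi_j|\lesssim\jp{r_j}$. The field $y$ is admissible. Let $u_j$ and $k_j$ be the solutions of
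\[
\xi_ju_j-T_ju_j'=\varphi_j,\qquad\xi_jk_j-T_jk_j'=y_j
\]
given by Lemma \ref{l:stein}. That lemma yields
\begin{equation}\label{k}
V^{-1}\lesssim k_j\lesssim\jp r,\qquad|u_j|+|\partial_tu_j|+|\partial_tk_j|\lesssim k_j,\qquad(u_j')^2+(k_j')^2\lesssim1\wedge k_j .
\end{equation}

\subsection{A resolvent with random mass}
Let $\ell=\lfloor n^{2/3}\rfloor$, regard $k$ as a diagonal matrix, and put
\[
R=(k+\ell^2\nabla\nabla^*)^{-1},\qquad|f|_R^2=f\cdot Rf=\sum_jk_j(Rf)_j^2+\ell^2|\nabla^*Rf|^2 .
\]

\begin{lem}\label{l:R}
The following bounds hold on $\cK$.
\begin{enumerate}
\item[(i)] $|f|_R\le\sqrt n\,|f|_1/\ell$, and $R_{jj}\le\min(n/\ell^2,1/k_j)$.
\item[(ii)] If $|a_j|\lesssim k_j$ for all $j$, then $|aRf|_R\lesssim|f|_R$.
\item[(iii)] $\sum_j(1+k_j)R_{jj}\lesssim n/\ell$.
\end{enumerate}
\end{lem}

\begin{proof}
The matrix inequalities $R\le(\ell^2\nabla\nabla^*)^{-1}$ and $R\le k^{-1}$ give (i) and (ii). For (iii), divide the chain into intervals $b$ with lengths between $\ell$ and $2\ell$. For $j\in b$ and any vector $v$, comparing $v_j$ with the smallest value of $|v|$ on $b$ gives
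\[
v_j^2\le\frac{2\sum_bk_iv_i^2}{\sum_bk_i}+4\ell|\nabla^*v|^2 .
\]
Hence $R_{jj}\le2/\sum_bk_i+4/\ell$. Sum over $j$, using $|b|^2/\sum_bk_i\le\sum_b1/k_i$ and $\sum_j(k_j+1/k_j)\lesssim\cH$.
\end{proof}

Write $N(\varphi)^2=\bE\int_0^\zeta|\varphi|_R^2\,ds$.

\begin{prop}\label{p:res}
For admissible $\varphi$,
\begin{equation}\label{res}
\av{\delta\varphi-y\cdot R\varphi}\lesssim n^{1/3}+n^{1/6}N(\varphi),\qquad N(\varphi)\lesssim n^{1/6}+N(y).
\end{equation}
\end{prop}

\begin{proof}
Let $z=R\varphi$, and let $X$ be either $\varphi$ or $uz$. In both cases $|X|_R\lesssim|\varphi|_R$ by (ii). Decompose
\[
X=kv+\nabla g,\qquad v=RX,\qquad g=\ell^2\nabla^*v .
\]
The equation for $k$ gives
\begin{equation}\label{dec}
\delta X=y\cdot RX-\sum_jT_jk_j\partial_jv_j+\delta(\nabla g).
\end{equation}

Let $e_j$ be the coordinate vectors. Differentiating the resolvent gives
\[
\partial_jz=(\varphi_j'-k_j'z_j)Re_j,\qquad\partial_jv=Rf^j,\qquad f^j=\partial_jX-k_j'v_je_j .
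\]
Here $\partial_jX$ equals $\varphi'_je_j$ in the first case and $u_j'z_je_j+u\,\partial_jz$ in the second. By \eqref{k} and (ii),
\[
|f^j|_R\lesssim\sqrt{R_{jj}}\,(1+\omega_j),\qquad\omega_j=\sqrt{k_j}\,(|z_j|+|v_j|),\qquad|\omega|\lesssim|\varphi|_R .
\]
In particular $|\partial_jv_j|+|\partial_jz_j|\lesssim R_{jj}(1+\omega_j)$. Since $k_jR_{jj}\le1$, the Schwarz inequality and (iii) give
\begin{equation}\label{trace}
\sum_jk_j\big(|\partial_jv_j|+|\partial_jz_j|\big)\lesssim\frac n\ell+\sqrt{\frac n\ell}\;|\varphi|_R .
\end{equation}

We turn to $g$. From $|\ell^2\nabla^*Rf|\le\ell|f|_R$, (i) and (iii), we get
\[
|g|\lesssim\ell|\varphi|_R,\qquad|Dg|^2\lesssim\ell^2\sum_jR_{jj}(1+\omega_j^2)\lesssim n\ell+n|\varphi|_R^2 .
\]
Using $\partial_tR=-R(\partial_tk)R$ and (ii), we also get $|\partial_tg|\lesssim\ell(|\varphi|_R+|\partial_t\varphi|_R)$. By (i), $|\varphi|_R+|\partial_t\varphi|_R\lesssim n^{3/2}/\ell$ on $\cK$. Hence
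\[
\|g\|_\infty+\|\partial_tg\|_\infty\lesssim n^{3/2},\qquad\|Dg\|_\infty\lesssim n^2/\ell .
\]
Proposition \ref{p:vir}, with $\vartheta\lesssim n^{-1/2}$, gives
\[
\av{\delta(\nabla g)}\lesssim\ell n^{-1/2}N(\varphi)+\sqrt\ell+n/\ell .
\]
Together with \eqref{dec} and \eqref{trace}, this shows that
\[
\av{\delta X-y\cdot RX}\lesssim n^{1/3}+n^{1/6}N(\varphi).
\]
For $X=\varphi$ this is the first claim. For $X=uz$ we have $\delta X=|\varphi|_R^2-\sum_jT_ju_j\partial_jz_j$. By \eqref{trace} it follows that
\[
N(\varphi)^2\lesssim N(y)N(\varphi)+n^{1/3}+n^{1/6}N(\varphi),
\]
which gives the second claim.
\end{proof}

\subsection{The Boltzmann--Gibbs principle}
Let $Y=p+\gamma\nabla^{-1}y$. By \eqref{sde},
\begin{equation}\label{Y}
dY=(-n^2\nabla^*\xi+E)\,dt+n\sqrt{2\gamma T}\,dw,\qquad E_i=n^2(\theta_{i+1}-\theta_i)-\gamma\sum_{j\le i}\partial_t\rho_j .
\end{equation}
By \eqref{pde}, both terms of $E_i$ equal $n\partial_x\sigma(i/n,t)+O(1)$. Thus $E_i=O(1)$. Since $\delta y=\sum_j(\xi_jy_j-T_j)$, the drift of $\frac12|Y|^2+\sum_j(V(r_j)-\theta_jr_j)$ is
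\[
-\gamma n^2\,\delta y+E\cdot Y-\partial_t\theta\cdot r .
\]
After the reduction of Section \ref{s:bounds}, $|Y(0)|^2\lesssim n^2$. Applying \eqref{res} to $\varphi=y$, we obtain for $s\le t$
\[
\bE|Y(s\wedge\zeta)|^2+n^2\,\bE\int_0^{s\wedge\zeta}|y|_R^2\lesssim n^2\big(n^{1/3}+n^{1/6}N(y)\big)+\bE\int_0^{s\wedge\zeta}|Y|^2 .
\]
Gronwall's lemma gives $N(y)^2\lesssim n^{1/3}+n^{1/6}N(y)$, so $N(y)\lesssim n^{1/6}$. The two bounds in \eqref{res} and the Schwarz inequality now yield
\begin{equation}\label{BG}
\av{\delta\varphi}\lesssim n^{1/3}\qquad\text{for every admissible }\varphi .
\end{equation}

\subsection{Proof of Theorem \ref{t3}}
Put $a_i(s)=-G_s'(i/n)/n$. The boundary conditions in \eqref{back} give
\[
\sum_{i\ge j}a_i=G_s(j/n)+O(1/n),\qquad-n^2(\nabla a)_j=G_s''(j/n)+O(1/n).
\]
The first relation also holds for the time derivatives. On $\cK$ we have $|p|_1+|y|_1+|\xi|_1\lesssim n$, and therefore $a\cdot Y=\gamma\sqrt n\,\cY^n_s(G_s)+O(1)$.

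Let $\hat k_j=\lambda_{\theta_j,\beta_j}(k_j)$. By Lemma \ref{l:stein}, $1/\hat k_j=\partial_r\bt(r(j/n,s),\beta_j)+O(1/n)$. Equations \eqref{Y} and \eqref{back} give
\[
d(a\cdot Y)=\Big[\sum_jG_s''(j/n)\Big(\xi_j-\frac{y_j}{\hat k_j}\Big)+O(1)\Big]ds-\sum_i\sqrt{2\gamma T_i}\,G_s'(i/n)\,dw_i .
\]
The sum in brackets is exactly $\delta\varphi$ for $\varphi_j=G_s''(j/n)(1-k_j/\hat k_j)$. This field is admissible by \eqref{k}. Integrate in time, use \eqref{BG} and divide by $\gamma\sqrt n$. We obtain \eqref{clt} with $\bE[|\mathcal R_n|;\,\zeta=t]\lesssim1$, and tightness follows from \eqref{exit}. \qed

\section{Appendix A: Weak solutions}

\begin{lem}\label{l:pde}
Weak solutions on an interval $[0,t_1]\subset[0,t_*]$ have the following properties.
\begin{enumerate}
\item[(a)] For two solutions with the same $\bar\tau$, the norm $\|Q_1(t)-Q_2(t)\|_{L^2}$ is non-increasing. In particular, weak solutions are unique.
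\item[(b)] $\int_0^{t_1}\|\sigma\|_{H^1}^2dt\le C$, where $C$ depends on the solution only through an upper bound on $\int\cF(r_0,\beta)dx$. If $\bar\tau$ is constant, the bound on $\iint(\partial_x\sigma)^2$ does not depend on $t_*$.
\item[(c)] For every $t_0>0$, $\sigma$ is bounded on $[0,1]\times[t_0,t_1]$ and belongs to $C([t_0,t_1];L^2)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) This is the monotonicity argument of \cite[Appendix C]{LO}. By \eqref{weak} and the boundary conditions,
\[
\frac\gamma2\frac d{dt}\|Q_1-Q_2\|^2_{L^2}=-\int(r_1-r_2)(\sigma_1-\sigma_2)\,dx\le0 .
\]

(b) Let $\mathbf F(t)=\int\cF(r(t),\beta)dx$ and $L(t)=Q(1,t)$, and set $r(t)=r_0$ for $t<0$. Convexity and \eqref{weak} give, for almost every $t$,
\[
\mathbf F(t)-\mathbf F(t-h)\le\bar\tau(t)\big(L(t)-L(t-h)\big)-\frac1\gamma\int_0^1\partial_x\sigma(t)\int_{(t-h)_+}^t\partial_x\sigma(s)\,ds\,dx .
\]
Divide by $h$, integrate in time and let $h\to0$. For almost every $t$,
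\[
\mathbf F(t)+\frac1\gamma\int_0^t\|\partial_x\sigma\|_{L^2}^2\,ds\le\mathbf F(0)+\big[\bar\tau L\big]_0^t-\int_0^t\bar\tau'L\,ds .
\]
Superlinearity gives $|L|\le\ve\mathbf F+C_\ve$ for every $\ve>0$. The claim follows from Gronwall's lemma and $\sigma(1,t)=\bar\tau(t)$. For constant $\bar\tau$ the last integral is absent.

(c) Choose $s_0<t_0$ with $\sigma(s_0)\in H^1$, and $B\ge\sup|\sigma(s_0)|+\sup|\bar\tau|$. Let
\[
f(s)=(s-B)_+-(-s-B)_+,\qquad\Psi(\rho,x)=\int_{\fr(0,\beta(x))}^\rho f\big(\bt(v,\beta(x))\big)\,dv .
\]
Then $\Psi$ is convex in $\rho$, $0\le\Psi\le\cF-\min_r\cF$, and $\Psi(r(s_0),\cdot)=0$. Repeat the computation in (b) from time $s_0$, with $\Psi$ in place of $\cF$. There is no boundary term, since $f(\bar\tau)=0$. For almost every $t>s_0$ we get
\[
\int\Psi(r(x,t),x)\,dx\le-\frac1\gamma\int_{s_0}^t\!\!\int f'(\sigma)(\partial_x\sigma)^2\,dx\,ds\le0 .
\]
Thus $\fr(-B,\beta)\le r(t)\le\fr(B,\beta)$, and this extends to every $t>s_0$ by continuity of $Q$. Consequently $r\in L^2(s_0,t_1;H^1)$ and $\partial_tr\in L^2(s_0,t_1;H^{-1})$. So $r$ is continuous with values in $L^2_{\rm loc}(0,1)$. By boundedness, $r$ and $\sigma$ are continuous in $L^2$.
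\end{proof}

\section{Appendix B: The Stein equation}

Let $W(r)=V(r)-\theta r$, and let $\varphi$ be centered under $\lambda=\lambda_{\theta,\beta}$. The function
\[
\cS\varphi(r)=\beta e^{\beta W(r)}\int_r^\infty\varphi\,e^{-\beta W}=-\beta e^{\beta W(r)}\int_{-\infty}^r\varphi\,e^{-\beta W}
\]
solves $W'u-\beta^{-1}u'=\varphi$. Put $k=\cS(r-\fr(\theta,\beta))$. The two formulas show that $k>0$.

\begin{lem}\label{l:stein}
Assume \eqref{A} and \eqref{B}. Uniformly for $(\theta,\beta)$ in compact subsets of $\bR\times(0,\infty)$:
\begin{enumerate}
\item[(a)] $k\asymp\jp r/\jp{V'}$, and $\lambda(k)=\partial_\tau\fr(\theta,\beta)$.
\item[(b)] If $|\varphi|\le\jp r$, then $|\cS\varphi|\le Ck$. If $|\varphi'|\le1$, then $|\varphi|\le C\jp r$ and $|(\cS\varphi)'|\le C/\jp{V'}$.
\item[(c)] If $\theta$ and $\varphi$ depend smoothly on $t$, with $|\partial_t\theta|\le C$ and $|\varphi|+|\partial_t\varphi|\le C\jp r$, then $|\partial_t\cS\varphi|\le Ck$.
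\end{enumerate}
\end{lem}

\begin{proof}
The bounds are clear on compact intervals, and the two tails are treated in the same way. For large positive $r$, \eqref{B} gives $W'\asymp V'\to\infty$ and $|W''|\le CW'/r$. If $a>0$ and $|a'|\le Ca/r$, then
\[
-\big(ae^{-\beta W}/W'\big)'=(\beta+o(1))\,ae^{-\beta W},
\]
and therefore
\begin{equation}\label{tail}
e^{\beta W(r)}\int_r^\infty a\,e^{-\beta W}\asymp\frac{a(r)}{W'(r)} .
\end{equation}
The choice $a=r$ gives the bounds on $k$ and on $u=\cS\varphi$. An integration by parts gives
\[
\beta^{-1}u'(r)=W'(r)e^{\beta W(r)}\int_r^\infty(\varphi/W')'\,e^{-\beta W}.
\]
When $|\varphi'|\le1$ we have $|(\varphi/W')'|\le C/W'$, and \eqref{tail} with $a=1/W'$ bounds $u'$. Multiplying the equation for $k$ by $r-\fr$ and integrating gives $\lambda(k)=\beta\operatorname{Var}_\lambda(r)=\partial_\tau\fr$.

For (c), the integral formulas and \eqref{tail} show that $\partial_tu$ grows polynomially. It solves the Stein equation with right-hand side $\partial_t\varphi+u\,\partial_t\theta$. This function is therefore centered, and $\partial_tu=\cS(\partial_t\varphi+u\,\partial_t\theta)$. Now apply (b).
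\end{proof}

\end{document}
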